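\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{fulldata}{Full data theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\xrightarrow{w*}}

\begin{document}

\title[Point electrodes in Lipschitz domains]{Point electrode problems in Lipschitz plane domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiskari proved that a measurable conductivity which equals one near the boundary of a piecewise smooth plane domain is determined by relative point electrode measurements, with currents fed in on one infinite boundary set and voltages read on another. We give a short proof. The relative Neumann-to-Dirichlet map is written as a matrix with respect to the powers of the Riemann map. Its entries decay geometrically, so the identity theorem in one variable recovers them from the data. As in the original proof, the last step is the full data theorem of Astala and P\"aiv\"arinta. The argument needs only a Lipschitz boundary, and it also yields Seiskari's results on measure-valued currents and bisweep data.
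\end{abstract}

\maketitle

\section{Introduction}

A current $f$ applied to the boundary of a plane body $D$ with conductivity $\sigma$ produces a potential $u$ satisfying
\begin{equation}\label{eq:conductivity}
	\nabla\cdot(\sigma\nabla u)=0 \ \text{ in } D,
	\qquad
	\sigma\frac{\partial u}{\partial\nu}=f \ \text{ on }\partial D .
\end{equation}
Calder\'on's problem, which underlies electrical impedance tomography, is to find $\sigma$ from the Neumann-to-Dirichlet map $\Lambda_\sigma:f\mapsto u|_{\partial D}$. Astala and P\"aiv\"arinta \cite{AP} proved uniqueness in the plane for measurable conductivities when all of $\Lambda_\sigma$ is known.

In the point electrode model \cite{pem}, one observes instead the numbers
\[
	w_\sigma(x,y,\xi,\zeta)=\langle\delta_x-\delta_y,(\Lambda_\sigma-\Lambda_1)(\delta_\xi-\delta_\zeta)\rangle
\]
for certain boundary points $x,y,\xi,\zeta$. Here $\Lambda_1$ belongs to the unit conductivity, and
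\begin{equation}\label{eq:sigma}
	0<c\le\sigma\le C \ \text{ a.e. in } D,
	\qquad
	\supp(1-\sigma)\subset\subset D .
\end{equation}
For smooth $D$, Hyv\"onen, Piiroinen and Seiskari \cite{HPS} showed that any infinite set of electrodes determines $\sigma$. Finite sets do not suffice \cite{CHS}. The main theorem of Seiskari \cite[Theorem~2.3]{S} allows piecewise $C^{1,\alpha}$ boundaries and lets $x,y$ and $\xi,\zeta$ range over two unrelated infinite sets.\footnote{All references to \cite{S} are to the arXiv version.}

The proof in \cite{S} solves \eqref{eq:conductivity} for measures by Kr\'al's potential theory. It carries the solutions to the disk by factoring the Riemann map through an auxiliary domain without reflex corners, and there identifies them with the distributional solutions of Lions and Magenes. It then obtains joint analyticity of the data from Hartogs' theorem, passes to derivatives of point masses, and invokes the main theorem of \cite{HPS}. A four-dimensional Fourier series leads back to $\Lambda_\sigma$, and \cite{AP} finishes the argument.

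Here everything before the appeal to \cite{AP} is replaced by one expansion. The real and imaginary parts of the powers of the Riemann map, suitably normalized, form an orthonormal basis of the harmonic functions of finite energy. They are bounded and continuous up to $\partial D$, so they can be integrated against any measure. They are geometrically small on $\supp(1-\sigma)$, so the matrix of $\Lambda_\sigma-\Lambda_1$ decays geometrically. Hence the point data are values of a rapidly convergent trigonometric series whose coefficients are the matrix entries.

The ingredients are known. Conformal maps and analytic continuation were applied to point data in \cite{sweep,HPS,S}, and Fourier series for point electrodes in smooth domains appear in \cite{GH}. Orthonormal expansions of harmonic functions are classical \cite{BS}. The geometric decay of matrix entries, and the use of symmetry to get it in both indices, come from Mandache's work on instability in a ball \cite{M}; see also \cite{DR}. Our contribution is to observe that this estimate, made directly in $D$, both constructs the point measurements and shows that they determine $\Lambda_\sigma$.

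Section~\ref{sec:setting} states the five main results of \cite{S}, with their original numbers, for Lipschitz domains. Section~\ref{sec:proofs} proves them. An appendix contains an elementary bound for the Riemann map.

\section{Setting and main results}\label{sec:setting}

Throughout, $D\subset\R^2=\mathbb C$ is a bounded Lipschitz domain whose boundary is a Jordan curve. This includes all domains considered in \cite{S}. Conductivities are measurable and satisfy \eqref{eq:sigma} unless we say otherwise.

Let $H=H^1(D)/\R$, with inner product $(u,v)=\int_D\nabla u\cdot\nabla v\dd x$ and norm $\|\cdot\|$. A subscript $\diamond$ marks the elements of a space on $\partial D$ that annihilate constants. For $f\in H^{-1/2}_\diamond(\partial D)$, the Riesz theorem gives a unique $u^f\in H$ with
\begin{equation}\label{eq:variational}
	\int_D\sigma\nabla u^f\cdot\nabla v\dd x=\langle f,v|_{\partial D}\rangle
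	\qquad\text{for all } v\in H,
\end{equation}
and $\Lambda_\sigma f=u^f|_{\partial D}\in H^{1/2}(\partial D)/\R$. For the unit conductivity we write $u_1^f$ and $\Lambda_1$.

Let $C'(\partial D)$ be the space of finite signed Borel measures on $\partial D$. Functions are regarded as densities with respect to arc length. Every $\mu\in C'_\diamond(\partial D)$ is the weak* limit of a sequence $f_j\in C_\diamond(\partial D)$, written $f_j\wto\mu$: it suffices to mollify $\mu$ in the arc length parameter. These mollifications are eventually supported in any given neighborhood of $\supp\mu$. By the uniform boundedness principle, every weak* convergent sequence $f_j$ is bounded in $L^1(\partial D)$.

For $\mu\in C'_\diamond(\partial D)$, the weak Neumann problem is
\begin{equation}\label{eq:weak}
	\int_D\sigma\nabla u\cdot\nabla\varphi\dd x=\int_{\partial D}\varphi\dd\mu
	\qquad\text{for all }\varphi\in C^\infty(\overline D).
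\end{equation}
By Lemma~\ref{lem:weak}, it has exactly one solution $u^\mu$ in
\[
	X=\{u\in H^1_{\rm loc}(D) : u\in W^{1,p}(D)\text{ for all }1\le p<2\}/\R ,
\]
denoted by $u_1^\mu$ when $\sigma=1$. These are the solutions used in \cite{S}; see Remark~\ref{rem:class}.

\begin{theorem}\label{thm:map}
Let $\mu,\eta\in C'_\diamond(\partial D)$, and let $f_j,g_j\in C_\diamond(\partial D)$ satisfy $f_j\wto\mu$ and $g_j\wto\eta$. The limit
\begin{equation}\label{eq:Q:limit}
	Q_\sigma(\mu,\eta):=\lim_{j\to\infty}\langle g_j,(\Lambda_\sigma-\Lambda_1)f_j\rangle
\end{equation}
exists, does not depend on the sequences, and is a symmetric bilinear form. Exactly one bounded linear operator $\Lambda_\sigma-\Lambda_1:C'_\diamond(\partial D)\to C(\partial D)/\R$ satisfies $\int_{\partial D}[(\Lambda_\sigma-\Lambda_1)\mu]\dd\eta=Q_\sigma(\mu,\eta)$ for all $\mu,\eta$. Moreover,
\begin{equation}\label{eq:Q:integral}
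	Q_\sigma(\mu,\eta)=\int_D(1-\sigma)\nabla u^\mu\cdot\nabla u_1^\eta\dd x .
\end{equation}
\end{theorem}

In \cite{S}, \eqref{eq:Q:integral} is the definition and \eqref{eq:Q:limit} is a conclusion. The form $Q_\sigma$, and with it the following data, are the same either way.

\begin{definition}
The \emph{point measurements} and the \emph{bisweep data} of $\sigma$ are
\[
	w_\sigma(x,y,\xi,\zeta)=Q_\sigma(\delta_x-\delta_y,\delta_\xi-\delta_\zeta),
	\qquad
	\varsigma_\sigma(x,y)=w_\sigma(x,y,x,y).
\]
\end{definition}

\begin{theorem}\label{thm:bisweep}
Let $\Gamma\subset\partial D$ be infinite. If $\varsigma_\sigma=\varsigma_{\tilde\sigma}$ on $\Gamma\times\Gamma$, then $\sigma=\tilde\sigma$ a.e.
\end{theorem}

The main theorem separates the current electrodes from the voltage electrodes.

\begin{theorem}\label{thm:main}
Let $\Gamma,\Xi\subset\partial D$ be any two infinite sets. If
\[
	w_\sigma(x,y,\xi,\zeta)=w_{\tilde\sigma}(x,y,\xi,\zeta)
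	\qquad\text{for all } x,y\in\Gamma,\ \xi,\zeta\in\Xi,
\]
then $\sigma=\tilde\sigma$ a.e.
\end{theorem}

\begin{corollary}\label{cor:open}
Let $V,W\subset\partial D$ be nonempty and relatively open. Suppose that $\langle f,\Lambda_\sigma g\rangle=\langle f,\Lambda_{\tilde\sigma}g\rangle$ for all $f,g\in C_\diamond(\partial D)$ with $\supp f\subset V$ and $\supp g\subset W$. Then $\sigma=\tilde\sigma$ a.e.
\end{corollary}

Finally, the bisweep data give an integral kernel for the relative map.

\begin{theorem}\label{thm:kernel}
The function $\varsigma_\sigma$ is H\"older continuous on $\partial D\times\partial D$, and
\[
	Q_\sigma(\mu,\eta)=-\frac12\iint\varsigma_\sigma(x,y)\dd\mu(x)\dd\eta(y)
	\qquad\text{for all }\mu,\eta\in C'_\diamond(\partial D).
\]
\end{theorem}

\section{Proofs of the results}\label{sec:proofs}

We use the standard trace, density and embedding theorems for Sobolev spaces on Lipschitz domains \cite[Chapter~1]{G}. We fix a conformal map $\Phi$ of $D$ onto the unit disk; by Carath\'eodory's theorem it extends to a homeomorphism of the closures \cite[Theorem~2.6]{P}. Beyond textbook facts, the only input is the following result, on which \cite{HPS,S} also rest.

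\begin{fulldata}[{\cite[Theorem~1]{AP}}]
Let $\sigma,\tilde\sigma$ be measurable functions on $D$, bounded above and below by positive constants. If $\Lambda_\sigma=\Lambda_{\tilde\sigma}$, then $\sigma=\tilde\sigma$ a.e.
\end{fulldata}

In \cite{AP} this is stated for bounded simply connected plane domains and for the Dirichlet-to-Neumann maps, which are the inverses of ours.

\subsection{The relative Neumann-to-Dirichlet map as a matrix}\label{sec:matrix}

For $n\ge1$, put
\[
	h_n=\frac{\re\Phi^n}{\sqrt{\pi n}},
	\qquad
	h_{-n}=\frac{\im\Phi^n}{\sqrt{\pi n}} .
\]
These functions are continuous on $\overline D$, and $|h_n|\le1$. From now on, $m$ and $n$ run over the nonzero integers. Let $D_r=\{z\in D:|\Phi(z)|<r\}$. The Dirichlet integral is conformally invariant, so polar coordinates in the disk give
\begin{equation}\label{eq:orthogonal}
	\int_{D_r}\nabla h_m\cdot\nabla h_n\dd x=r^{2|n|}\delta_{mn},
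	\qquad 0<r\le1 .
\end{equation}
For $f\in H^{-1/2}_\diamond(\partial D)$ and $\mu\in C'_\diamond(\partial D)$, write
\[
	\hat f(n)=\langle f,h_n|_{\partial D}\rangle,
	\qquad
	\hat\mu(n)=\int_{\partial D}h_n\dd\mu .
\]

\begin{lemma}\label{lem:basis}
Up to a constant, every harmonic function $u$ in $D$ is a series $\sum b_nh_n$ that converges locally uniformly together with its gradient. If $u\in H$, the series converges in $H$ and $b_n=(u,h_n)$.
\end{lemma}

\begin{proof}
The function $u\circ\Phi^{-1}$ is the real part of a power series in the disk, which gives the first claim. By \eqref{eq:orthogonal}, $\sum b_n^2r^{2|n|}=\int_{D_r}|\nabla u|^2\dd x$ for $r<1$. If $u\in H$, letting $r\to1$ shows that $\sum b_n^2<\infty$. The second claim follows because the $h_n$ are orthonormal in $H$.
\end{proof}

\begin{lemma}\label{lem:matrix}
Choose $0<R<1$ with $\supp(1-\sigma)\subset D_R$, and let $M=\|1-\sigma\|_{L^\infty}/c$. There are real numbers $a_{mn}=a_{nm}$ with
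\begin{equation}\label{eq:decay}
	|a_{mn}|\le MR^{(|m|+|n|)/2}
\end{equation}
such that, for all $f,g\in H^{-1/2}_\diamond(\partial D)$,
\begin{equation}\label{eq:matrix}
	\langle g,(\Lambda_\sigma-\Lambda_1)f\rangle=\sum_{m,n}a_{mn}\hat f(m)\hat g(n).
\end{equation}
\end{lemma}

\begin{proof}
Define a bounded self-adjoint operator $A\ge cI$ on $H$ by $(Au,v)=\int_D\sigma\nabla u\cdot\nabla v\dd x$, and set
\[
	S=A^{-1}-I=A^{-1}(I-A),
	\qquad
	a_{mn}=(Sh_m,h_n)=a_{nm}.
\]
By \eqref{eq:variational}, $Au^f=u_1^f$, and so
\[
	\langle g,(\Lambda_\sigma-\Lambda_1)f\rangle=(u^f-u_1^f,u_1^g)=(Su_1^f,u_1^g).
\]
The function $u_1^f$ is harmonic and $(u_1^f,h_n)=\hat f(n)$. Hence $u_1^f=\sum\hat f(n)h_n$ in $H$ by Lemma~\ref{lem:basis}, and likewise for $g$. This gives \eqref{eq:matrix}.

For $v\in H$, \eqref{eq:orthogonal} yields
\[
	|((I-A)h_n,v)|=\Big|\int_{D_R}(1-\sigma)\nabla h_n\cdot\nabla v\dd x\Big|
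	\le\|1-\sigma\|_{L^\infty}R^{|n|}\|v\| .
\]
Therefore
\begin{equation}\label{eq:Sh}
	\|Sh_n\|\le MR^{|n|}.
\end{equation}
By symmetry, $|a_{mn}|$ is at most both $MR^{|m|}$ and $MR^{|n|}$, which implies \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}, except \eqref{eq:Q:integral}]
The numbers $\hat f_j(n)$ and $\hat g_j(n)$ are bounded uniformly in $j$ and $n$, and they tend to $\hat\mu(n)$ and $\hat\eta(n)$. By \eqref{eq:decay} and dominated convergence in \eqref{eq:matrix}, the limit \eqref{eq:Q:limit} exists and equals
\begin{equation}\label{eq:Q:series}
	Q_\sigma(\mu,\eta)=\sum_{m,n}a_{mn}\hat\mu(m)\hat\eta(n).
\end{equation}
This form is bilinear and symmetric. The required operator is $\mu\mapsto\sum a_{mn}\hat\mu(m)h_n|_{\partial D}$, of norm at most $\sum|a_{mn}|$. Taking $\eta=\delta_x-\delta_y$ shows that it is unique.
\end{proof}

Identity \eqref{eq:Q:integral} is proved in Section~\ref{sec:weak} and is not used before that.

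\subsection{Point measurements and bisweep data}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b_{mn}=a_{mn}-\tilde a_{mn}$ be the difference of the matrices of $\sigma$ and $\tilde\sigma$. It satisfies \eqref{eq:decay} for some $M$ and some $0<R<1$. Parametrize $\partial D$ by $x(\theta)=\Phi^{-1}(e^{i\theta})$. Then $e_n(\theta):=h_n(x(\theta))$ is $\cos|n|\theta$ or $\sin|n|\theta$, divided by $\sqrt{\pi|n|}$.

Fix $y\in\Gamma$ and $\zeta\in\Xi$. By \eqref{eq:Q:series}, the value of $w_\sigma-w_{\tilde\sigma}$ at $(x(\theta),y,x(\phi),\zeta)$ is
\[
	F(\theta,\phi)=\sum_{m,n}b_{mn}\big(e_m(\theta)-h_m(y)\big)\big(e_n(\phi)-h_n(\zeta)\big).
\]
In the complex strip $|\im\theta|<\frac14\log(1/R)$ we have $|e_n(\theta)|\le R^{-|n|/4}$. The series thus converges uniformly for $\theta$ and $\phi$ in this strip, and $F$ is holomorphic in each variable.

If $x(\phi)\in\Xi$, then $F(\cdot,\phi)$ vanishes at the infinitely many $\theta\in[0,2\pi]$ with $x(\theta)\in\Gamma$. By the identity theorem, it vanishes identically. So, for every real $\theta$, the function $F(\theta,\cdot)$ has infinitely many zeros in $[0,2\pi]$, and it too vanishes identically.

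In $L^2(0,2\pi)$ the $e_n$ are orthogonal to each other and to the constants, with squared norm $1/|n|$. Hence
\[
	b_{mn}=|mn|\int_0^{2\pi}\!\!\int_0^{2\pi}F(\theta,\phi)\,e_m(\theta)e_n(\phi)\dd\theta\dd\phi=0 .
\]
Now \eqref{eq:matrix} gives $\Lambda_\sigma=\Lambda_{\tilde\sigma}$, and the full data theorem gives $\sigma=\tilde\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Let $x,y\in V$ and $\xi,\zeta\in W$. Inserting mollifications of $\delta_x-\delta_y$ and $\delta_\xi-\delta_\zeta$ in \eqref{eq:Q:limit} shows that $w_\sigma$ and $w_{\tilde\sigma}$ agree at $(x,y,\xi,\zeta)$. Apply Theorem~\ref{thm:main} with $\Gamma=V$ and $\Xi=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By \eqref{eq:Q:series}, $Q_\sigma(\mu,\eta)=\iint k\dd\mu\dd\eta$ for the symmetric kernel $k(x,y)=\sum a_{mn}h_m(x)h_n(y)$. In particular,
\[
	\varsigma_\sigma(x,y)=k(x,x)-2k(x,y)+k(y,y).
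\]
The first and last terms integrate to zero against $\mu\times\eta$, since both measures have total mass zero. This proves the formula. Next, $|h_n(x)-h_n(x')|\le|n|\,|\Phi(x)-\Phi(x')|$, and $\Phi$ is H\"older continuous by Lemma~\ref{lem:conformal}. By \eqref{eq:decay}, so are $k$ and $\varsigma_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bisweep}]
For point masses, Theorem~\ref{thm:kernel} is the polarization identity (cf.\ \cite{HPS})
\[
	2w_\sigma(x,y,\xi,\zeta)=\varsigma_\sigma(x,\zeta)+\varsigma_\sigma(y,\xi)-\varsigma_\sigma(x,\xi)-\varsigma_\sigma(y,\zeta).
\]
So Theorem~\ref{thm:main} applies with $\Xi=\Gamma$.
\end{proof}

\subsection{Weak Neumann problems}\label{sec:weak}

It remains to express $Q_\sigma$ through solutions of \eqref{eq:weak}. For existence we test the equation with a bounded function of the solution, a device from the theory of equations with measure data \cite{BG}.

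\begin{lemma}\label{lem:weak}
For each $\mu\in C'_\diamond(\partial D)$, problem \eqref{eq:weak} has exactly one solution in $X$. It is
\begin{equation}\label{eq:u:series}
	u^\mu=\sum_n\hat\mu(n)A^{-1}h_n;
	\qquad\text{in particular,}\quad
	u_1^\mu=\sum_n\hat\mu(n)h_n .
\end{equation}
The gradients of these series converge in $L^2_{\rm loc}(D)$.
\end{lemma}

\begin{proof}
\emph{Existence for $\sigma=1$.} Let $1<p<2$ and $1/p^*=1/p-1/2$. Given a nonzero $f\in C_\diamond(\partial D)$, let $u$ be the representative of $u_1^f$ with $\int_Du\dd x=0$, and scale $f$ so that $\|\nabla u\|_{L^p}=1$. H\"older's inequality gives
\[
	1\le\big\|\sqrt{1+u^2}\big\|_{L^{p^*}}^2\int_D\frac{|\nabla u|^2}{1+u^2}\dd x
	\le C_p\|f\|_{L^1(\partial D)} .
\]
Here the first factor is bounded by the Sobolev--Poincar\'e inequality, and the second equals $\langle f,\arctan u\rangle\le\frac\pi2\|f\|_{L^1}$ by \eqref{eq:variational}. Undoing the scaling, we get $\|\nabla u_1^f\|_{L^p}\le C_p\|f\|_{L^1}$.

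Now let $f_j\wto\mu$. The sequence $u_1^{f_j}$ is bounded in $W^{1,p}(D)/\R$ for every $1<p<2$, so a subsequence converges weakly in all these spaces. The limit satisfies \eqref{eq:weak}. It is therefore harmonic, and it belongs to $X$.

\emph{Uniqueness for $\sigma=1$.} Any solution $u\in X$ is harmonic, so $u=\sum b_nh_n$ by Lemma~\ref{lem:basis}. By Lemma~\ref{lem:conformal}, $h_n\in W^{1,q}(D)$ for some $q>2$. Both sides of \eqref{eq:weak} are continuous in $\varphi\in W^{1,q}(D)$, so by density we may take $\varphi=h_n$. With \eqref{eq:orthogonal}, this gives
\[
	\hat\mu(n)=\lim_{r\to1}\int_{D_r}\nabla u\cdot\nabla h_n\dd x=\lim_{r\to1}b_nr^{2|n|}=b_n .
\]

\emph{General $\sigma$.} Suppose that $u\in X$ is a solution. Since $(1-\sigma)\nabla u\in L^2(D)$, some $v\in H$ satisfies $(v,\varphi)=\int_D(1-\sigma)\nabla u\cdot\nabla\varphi\dd x$ for all $\varphi\in H$. Then $u-v\in X$ solves the problem with unit conductivity, so $u=u_1^\mu+v$.

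On the other hand, for any $v\in H$, the function $u_1^\mu+v\in X$ solves \eqref{eq:weak} if and only if
\[
	(Av,\varphi)=\int_D(1-\sigma)\nabla u_1^\mu\cdot\nabla\varphi\dd x=\sum_n\hat\mu(n)\,((I-A)h_n,\varphi)
\]
for all $\varphi\in C^\infty(\overline D)$. These functions are dense in $H$, so the condition says that $v=\sum\hat\mu(n)Sh_n$. This series converges in $H$ by \eqref{eq:Sh}. Since $I+S=A^{-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Q:integral}]
By \eqref{eq:u:series}, the integral equals
\[
	\sum_{m,n}\hat\mu(m)\hat\eta(n)\,((I-A)A^{-1}h_m,h_n)=\sum_{m,n}a_{mn}\hat\mu(m)\hat\eta(n),
\]
which is $Q_\sigma(\mu,\eta)$ by \eqref{eq:Q:series}.
\end{proof}

\begin{remark}\label{rem:class}
For $z\in D$ and $y\in\partial D$, the Taylor series of the logarithm gives $\sum h_n(z)h_n(y)=-\frac1\pi\log|\Phi(z)-\Phi(y)|$. Hence
\[
	u_1^\mu(z)=-\frac1\pi\int_{\partial D}\log|\Phi(z)-\Phi(y)|\dd\mu(y),
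\]
which is the background solution \cite[(2.4)]{S}. Our $u^\mu$ differs from it by the same element of $H$ as in \cite[Lemma~3.1]{S}.

That lemma asserts uniqueness in all of $W^{1,1}(D)/\R$. We use $X$ because the larger space admits extra solutions at reflex corners, of the kind familiar from \cite{G}. For example, in the sector $D=\{te^{i\theta}:0<t<1,\ 0<\theta<3\pi/2\}$, the harmonic function $u=(t^{-2/3}+t^{2/3})\cos(2\theta/3)$ lies in $W^{1,1}(D)$. For $\varphi\in C^\infty(\overline D)$, Green's formula gives
\[
	\int_{D\cap\{t>\epsilon\}}\nabla u\cdot\nabla\varphi\dd x
	=\tfrac23(\epsilon^{-2/3}-\epsilon^{2/3})\int_0^{3\pi/2}\cos\tfrac{2\theta}3\,\varphi(\epsilon e^{i\theta})\dd\theta
	=O(\epsilon^{1/3}),
\]
because the cosine has mean zero. So $u$ solves \eqref{eq:weak} with $\sigma=1$ and $\mu=0$. This does not affect the measurements intended in \cite{S}: both its explicit solutions and its limit formula \cite[(2.7)]{S} give the form $Q_\sigma$ studied here.
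\end{remark}

\section{Discussion and concluding remarks}

The passage from the point data \eqref{eq:Q:limit} to $\Lambda_\sigma$ consists of Lemmas~\ref{lem:basis} and~\ref{lem:matrix} and two uses of the identity theorem. The only boundary property of $\Phi$ that it needs is Carath\'eodory's theorem. The appendix enters only in the H\"older continuity of $\varsigma_\sigma$ and in the identification with weak solutions. Corners need no separate treatment, and the extension to Lipschitz domains that was anticipated in the closing section of \cite{S} comes with no extra work.

The use of \cite{AP} cannot be avoided without reproving it, since Theorem~\ref{thm:main} implies the full data theorem. Indeed, take two conductivities as in that theorem with the same boundary map, and extend both by one to a disk containing $\overline D$. The extensions satisfy \eqref{eq:sigma}. Gluing solutions along $\partial D$ shows that they have the same Neumann-to-Dirichlet map on the disk, and hence the same point measurements.

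\appendix
\section{Conformal maps in Lipschitz domains}

The following fact is classical. We include the usual barrier proof.

\begin{lemma}\label{lem:conformal}
There is $q>2$ such that $\Phi'\in L^q(D)$. Consequently, every $h_n$ belongs to $W^{1,q}(D)$, and $\Phi$ is H\"older continuous on $\overline D$.
\end{lemma}

\begin{proof}
Let $d(z)=\dist(z,\partial D)$. The uniform exterior cone condition provides $\beta\in(\pi/2,\pi)$ and $0<\rho<d(\Phi^{-1}(0))$ with the following property. For each $y\in\partial D$, the set $U=\{z\in D:|z-y|<\rho\}$ lies in the sector $|\theta|<\beta$ of suitable polar coordinates $(t,\theta)$ centered at $y$. Fix $\alpha$ with $1/2<\alpha<\pi/(2\beta)$.

The function $-\log|\Phi|$ is harmonic in $U$, vanishes on $\partial D$, and is bounded on $\overline U$ by a constant $K$ independent of $y$. By the maximum principle,
\[
	1-|\Phi|\le-\log|\Phi|\le K\,\frac{t^\alpha\cos\alpha\theta}{\rho^\alpha\cos\alpha\beta}
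	\qquad\text{in } U .
\]
Choosing $y$ nearest to $z$ gives $1-|\Phi(z)|\le K'd(z)^\alpha$ when $d(z)<\rho$. After enlarging $K'$, this holds throughout $D$. The Schwarz--Pick lemma in the disk of radius $d(z)$ about $z$ now yields
\[
	|\Phi'(z)|\le\frac{1-|\Phi(z)|^2}{d(z)}\le2K'd(z)^{\alpha-1}.
\]
On a bounded Lipschitz domain, $d^{-s}$ is integrable for $s<1$. So any $q$ with $2<q<1/(1-\alpha)$ works. The remaining claims follow from the chain rule and Morrey's embedding theorem.
\end{proof}

\end{document}
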